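\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Qb{\overline{\mathbb Q}}
\def\Zb{\overline{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Gal{{\rm Gal}}
\def\Disc{{\rm Disc}}
\def\Res{{\rm Res}}
\def\Spec{{\rm Spec}\,}
\def\Tr{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the number of monogenizations, uniformly in the field, the index, and the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Vojta's height inequality, proofs of which have recently been announced, we show that the number of monogenic fields of degree $n$ with any given discriminant is bounded in terms of $n$ alone. We show the same for the number of primitive solutions of the index form equation $I(x)=m$ of a field of degree $n$, whatever the field and the integer $m$ may be.

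Without Vojta's inequality, we show that an order in a product of arbitrarily many number fields of degree at most $d$ has a number of monogenizations bounded in terms of $d$ alone. In rank at least $3$, the same holds for the number of classes of binary forms with this invariant order. The earlier bounds grow with the rank.
\end{abstract}

\section{Introduction}

Let $\OO$ be an order of rank $n$ in a number field, or in a product of number fields. A {\it monogenizer} of $\OO$ is an element $\alpha$ with $\OO=\Z[\alpha]$. We call $\alpha$ and $\pm\alpha+c$ {\it equivalent} for every $c\in\Z$, and a {\it monogenization} is a monogenizer taken up to equivalence. A number field is {\it monogenic} if its ring of integers has a monogenizer. More generally, an integral binary form $F$ of degree $n$ determines a ring $\OO_F$ of rank $n$ with the same discriminant, its {\it invariant order}, which depends only on the $\GL_2(\Z)$-class of $F$.

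By the work of Birch and Merriman~\cite{BM} and Gy\H{o}ry~\cite{G1,G3}, the algebraic integers of given degree and discriminant fall into finitely many equivalence classes. Evertse and Gy\H{o}ry~\cite{EG} found that the number of those generating one and the same order is bounded in terms of $n$. Evertse~\cite{E} gave the bound $2^{4(n+5)(n-2)}$, and for classes of binary forms of degree $n\geq3$ with a given invariant order one has the bound $2^{5n^2}$ of \cite[Theorem~17.1.1]{EG2}. For quartic orders, Bhargava~\cite{Bh} brought these two numbers down to $2760$ and $10$; see also Akhtari~\cite{Ak}.

In all of these bounds the order is fixed and its rank is bounded. This article shows that both restrictions can largely be removed. First we fix only the discriminant, and let the field vary.

\begin{theorem}\label{main1}
For each $n\geq3$ there is a constant $C_1(n)$ such that, for every integer $D$, at most $C_1(n)$ number fields of degree $n$ and discriminant $D$ are monogenic. If $n\geq5$, then at most $C_1(n)$ $S_n$-fields of degree $n$ and discriminant $D$ have a ring of integers that is the invariant order of a binary form.
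\end{theorem}

No such bound holds for all fields: for instance, arbitrarily many cyclic cubic fields can share a discriminant. The scarcity of monogenic fields among those of a given discriminant was exploited on average, in degree $3$, by Alp\"oge, Bhargava, and Shnidman~\cite{ABS}.

Next we fix a field $K$ and consider the integers $\alpha$ of a given index $m=[\OO_K:\Z[\alpha]]$. These are the solutions of the index form equation $I(x)=\pm m$, or equivalently the integers of $K$ of discriminant $m^2\Disc(K)$. They may generate many different orders, and the bounds in \cite{BEG,EG,EG2} grow at least exponentially with the number of prime factors of $m$. Call $\alpha$ {\it primitive} if its image in $\OO_K/\Z$ is not divisible by any prime. This is automatic if $m$ is free of $\binom n2$-th powers.

\begin{theorem}\label{main2}
For each $n\geq3$ there is a constant $C_2(n)$ such that, for every number field $K$ of degree $n$ and every $D\neq0$, the primitive integers of $K$ of discriminant $D$ fall into at most $C_2(n)$ equivalence classes. The same bound holds for the primitive integers of discriminant $D$ in all fields of degree $n$ with no proper subfield other than $\Q$, taken together.
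\end{theorem}

This is a counterpart for index form equations of Stewart's conjecture~\cite{St} that the number of primitive solutions of a Thue equation is bounded independently of its right side. Primitivity cannot be dropped for any cubic or quartic field (Proposition~\ref{needed}).

Finally we fix the order but place no bound on its rank.

\begin{theorem}\label{main3}
For each $d\geq1$ there is a constant $C_3(d)$ with the following property. Let $\OO$ be an order in a product of any number of number fields, each of degree at most $d$. Then $\OO$ has at most $C_3(d)$ monogenizations. If its rank is at least $3$, then $\OO$ is the invariant order of at most $C_3(d)$ classes of integral binary forms.
\end{theorem}

The usual starting point in this subject is that two monogenizers have the same differences of conjugates up to units. That fact alone cannot give Theorem~\ref{main3}. Indeed, there are arbitrarily large sets of positive integers $N_1,\dots,N_r$ with $(N_i-N_j)\mid N_i$ for $i\neq j$ (see~\cite{HB}). For such a set, all $2^r$ elements $(\pm\sqrt{-N_1},\dots,\pm\sqrt{-N_r})$ have the same differences of conjugates up to units.

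We prove Theorem~\ref{main3} by building a monogenizer one factor at a time, and showing that there is a choice at only boundedly many steps. If there were many such steps, the theorem of Evertse, Schlickewei, and Schmidt~\cite{ESS} would force the corresponding factors to be pulled back along a single rational function. Each choice would then be an automorphism of finite order congruent to the identity modulo a product of resultants. Minkowski's argument on torsion in congruence subgroups makes almost all of these resultants equal to $\pm1$, and this turns out to be impossible.

Theorems~\ref{main1} and~\ref{main2} rest on Vojta's height inequality for points of bounded degree, in the form (V) of \S\ref{secV}. It was conjectured in~\cite{V}. Two proofs were announced in December 2026, as reported in~\cite{Blow}; see also \cite{BP,Ch} on the related formalized results. We use (V) as a black box and have not checked those proofs. A reader who prefers to await their publication should regard Theorems~\ref{main1} and~\ref{main2} as conditional on~(V). Theorem~\ref{main3} does not depend on it.

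We apply (V) to many solutions at once, so that the primes they share are paid for only once. The idea of obtaining uniformity from a high power of a variety is due to Caporaso, Harris, and Mazur~\cite{CHM}, and was carried over to integral points by Abramovich~\cite{Ab}. Recent applications of these height inequalities to Thue equations include~\cite{Ch} and a preprint of Goel described there.

Our methods give no useful numerical values for the constants. In particular, we do not settle whether an order in a field of degree $n$ has at most polynomially many monogenizations. We also do not know whether primitivity is needed in Theorem~\ref{main2} when $n\geq5$.

\section{Preliminaries on embeddings and cross-ratios}

\subsection{Monogenizers and binary forms as embeddings}\label{secemb}

Let $\OO$ be an order of rank $n$ in $K_1\times\cdots\times K_r$. By an {\it embedding} of $\OO$ we mean a closed immersion $\iota:\Spec\OO\to\PP^1_\Z$. Two embeddings are {\it equivalent} if they differ by an element of $\PGL_2(\Z)$. Since $\OO$ is flat over $\Z$, an embedding is determined by its generic fiber. Its image is the zero scheme $V(F_1\cdots F_r)$, where the $F_j$ are pairwise non-proportional primitive irreducible forms and $F_j$ corresponds to $K_j$.

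If $F$ is a primitive form of nonzero discriminant, then $V(F)=\Spec\OO_F$; see~\cite{W}. If $F$ has content $c$ and degree at least $3$, then $\OO_F$ determines both $c$ and $\OO_{F/c}$; see~\cite[\S2.1]{Bh}. Hence, for $n\geq3$, the number of classes of forms with a given invariant order is at most twice the number of classes of embeddings of a single order in the same algebra.

A monogenizer $\alpha$ of $\OO$ gives the embedding $(\infty,\alpha)$ of $\Z\times\OO$. The stabilizer of $\infty$ in $\PGL_2(\Z)$ consists of the maps $x\mapsto\pm x+c$, so inequivalent monogenizers give inequivalent embeddings.

\subsection{Unit equations and cross-ratios}

\begin{theorem}[Evertse--Schlickewei--Schmidt~\cite{ESS}]\label{ess}
Let $a_1,\dots,a_k\in\Qb^\times$, and let $\Gamma\subset(\Qb^\times)^k$ be a subgroup of finite rank $\rho$. The equation $a_1x_1+\cdots+a_kx_k=1$ has at most $\exp((6k)^{3k}(\rho+1))$ solutions in $\Gamma$ for which no nonempty subsum of the left side vanishes.
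\end{theorem}

Every point of $\PP^1(\Qb)$ has a {\it unimodular} coordinate vector, that is, one whose two entries generate the unit ideal of the ring $\Zb$ of algebraic integers. Let $\tau_1,\dots,\tau_n$ be the homomorphisms $\OO\to\Zb$. An embedding $\iota$ sends them to distinct points $z_1,\dots,z_n\in\PP^1(\Qb)$, with unimodular vectors $v_1,\dots,v_n$. The number $\det(v_a,v_b)$ generates the ideal of the locus in $\Spec\Zb$ on which $z_a$ and $z_b$ agree. As $\iota$ is a closed immersion, this is also the locus on which $\tau_a$ and $\tau_b$ agree. Thus
\begin{equation}\label{intrinsic}
\mbox{$\det(v_a,v_b)$ is independent of $\iota$, up to a unit.}
\end{equation}
We write
\[
[a,b;c,e]=\frac{\det(v_c,v_a)\det(v_e,v_b)}{\det(v_c,v_b)\det(v_e,v_a)}
\]
for the cross-ratio of four of the points. The following lemma is standard in substance (compare~\cite{BEG}).

\begin{lemma}\label{cross}
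Suppose that $n\geq3$ and that every $K_j$ has degree at most $d$.
\begin{itemize}
\item[{\rm(a)}] As $\iota$ varies, each cross-ratio takes at most $B$ values, where $B$ depends only on $d$.
\item[{\rm(b)}] Two embeddings with the same cross-ratios are equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x_0$ and $x$ be two values of the cross-ratio. By (\ref{intrinsic}), the numbers $u=x/x_0$ and $u'=(1-x)/(1-x_0)$ are units in a fixed field of degree at most $d^4$. Apply Theorem~\ref{ess} to $x_0u+(1-x_0)u'=1$.

(b) There is a unique $\gamma\in\PGL_2(\Qb)$ carrying the first $n$-tuple of points to the second. By uniqueness it is defined over $\Q$. After replacing both embeddings by equivalent ones, we may assume that $\gamma(x,y)=(my,x)$ for a positive integer $m$.

Suppose that a prime $p$ divides $m$. Let $|\cdot|$ be a $p$-adic absolute value on $\Qb$ and $\|\cdot\|$ the maximum norm. By (\ref{intrinsic}) we have $\|\gamma v_a\|\,\|\gamma v_b\|=|m|$ for all $a\neq b$. Since $n\geq3$, it follows that $\|\gamma v_a\|=|m|^{1/2}$, and hence $|z_a|=|m|^{1/2}$, for all $a$. Over $\Z_p$, both embeddings therefore land in the affine line, so that $\OO\otimes\Z_p=\Z_p[\xi]=\Z_p[m/\xi]$ for an element $\xi$ with $|N(\xi)|=|m|^{n/2}$. Then $m$ vanishes in $\Z_p[\xi]/(\xi)\cong\Z_p/N(\xi)\Z_p$, which is impossible as $n>2$. So $m=1$.
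\end{proof}

\subsection{Vojta's inequality}\label{secV}

Let $h$ be the absolute logarithmic height. For $x=(x_1,\dots,x_j)\in(\Qb\setminus\{0,1\})^j$ and $E=\Q(x_1,\dots,x_j)$, put
\[
\delta(x)=\frac{\log|\Disc(E)|}{[E:\Q]},\qquad
N^{(1)}(x)=\frac1{[E:\Q]}\sum_{\mathfrak p}\log N\mathfrak p,
\]
where the sum runs over the primes of $E$ at which some $x_i$ or $1-x_i$ is not a unit. The statement we use is the following.

\begin{itemize}
\item[(V)] {\it For all positive integers $j$ and $r$, there are a nonzero polynomial $\Phi$ in $j$ variables and a constant $c$ such that
\[
\tfrac12\bigl(h(x_1)+\cdots+h(x_j)\bigr)\leq N^{(1)}(x)+\delta(x)+c
\]
whenever $[E:\Q]\leq r$ and $\Phi(x)\neq0$.}
\end{itemize}

This is \cite[Conjecture~2.3]{V} with $\epsilon=1/2$, for the variety $(\PP^1)^j$ and the normal crossings divisor on which some coordinate equals $0$, $1$, or $\infty$. The log canonical bundle of this pair is $\OO(1,\dots,1)$.

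\section{Uniformity in the field and the index}

\subsection{Configurations with given bad primes}

Let $x\neq0,1$ be algebraic. We call a prime $p$ {\it bad} for $x$ if it ramifies in $\Q(x)$, or if $x$ or $1-x$ fails to be a unit at some prime above $p$. For a finite set $S$ of primes, put $\ell(S)=\sum_{p\in S}\log p$.

If $g\in\Z[X]$ is the minimal polynomial of $x$ and $g_0$ is its leading coefficient, then every bad prime divides $g_0\,g(0)g(1)\Disc(g)$. So if $x$ has degree at most $r$, its set $S(x)$ of bad primes satisfies
\begin{equation}\label{radical}
\ell(S(x))\leq c_r(h(x)+1),
\end{equation}
where $c_r$ depends only on $r$.

\begin{lemma}\label{large}
For all $r,\kappa\geq1$ there is a constant $C(r,\kappa)$ such that, for every finite set $S$ of primes, at most $C(r,\kappa)$ numbers $x$ of degree at most $r$ satisfy
\[
S(x)\subset S\qquad\mbox{and}\qquad \ell(S)\leq\kappa(h(x)+1).
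\]
\end{lemma}

\begin{proof}
Fix an integer $j\geq8\kappa$, and let $\Phi$ be the polynomial given by (V) for $j$ and $r^j$. Let $x_1,\dots,x_j$ be any numbers as in the lemma. Then $N^{(1)}(x_1,\dots,x_j)\leq\ell(S)$.

The field they generate has degree at most $r^j$ and is unramified outside $S$. A prime $\mathfrak p$ of ramification index $e$ divides the different to order at most $e-1+v_{\mathfrak p}(e)$, so $\delta(x_1,\dots,x_j)\leq\ell(S)+O(1)$. Here and below, the implied constants depend only on $r$ and $\kappa$. If $\Phi(x_1,\dots,x_j)\neq0$, we obtain
\[
\frac12\sum_i h(x_i)\leq2\ell(S)+O(1)\leq\frac{2\kappa}{j}\sum_i h(x_i)+O(1)\leq\frac14\sum_i h(x_i)+O(1).
\]
Hence $\sum h(x_i)\leq h_0$ for a constant $h_0=h_0(r,\kappa)$.

By Northcott's theorem, only boundedly many of our numbers have height at most $h_0$. The others form a set $X$ such that $\Phi$ vanishes on all of $X^j$, and therefore $|X|\leq\deg\Phi$.
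\end{proof}

A {\it configuration} is an ordered tuple of $N\geq4$ distinct points of $\PP^1(\Qb)$, taken up to $\PGL_2(\Qb)$. Its {\it field} is the field generated by its cross-ratios. A prime is {\it bad} for the configuration if it is bad for one of the cross-ratios.

\begin{proposition}\label{config}
The number of configurations of $N$ points whose field has degree at most $r$, and whose set of bad primes is exactly a given set $S$, is bounded in terms of $N$ and $r$.
\end{proposition}

\begin{proof}
By (\ref{radical}), some cross-ratio $x=[a,b;c,e]$ satisfies $\ell(S)\leq\kappa(h(x)+1)$, where $\kappa=N^4c_r$. For every other index $i$ we have
\[
[a,b;c,e]=[a,b;c,i]\cdot[a,b;i,e],
\]
so one of the two factors has height at least $h(x)/2$. By Lemma~\ref{large}, both $x$ and this factor lie in a set of at most $C(r,2\kappa)$ numbers that is independent of the configuration. The number $x$ determines the four points $a,b,c,e$ up to $\PGL_2(\Qb)$, and the factor then determines the $i$-th point. There are thus at most $N^4(2C(r,2\kappa))^{N-3}$ configurations.
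\end{proof}

\subsection{The configuration of an algebraic integer}

Let $\alpha$ be an algebraic integer of degree $n\geq3$ and discriminant $D$. Let $\alpha_1,\dots,\alpha_n$ be its conjugates and $L$ the field they generate. To $\alpha$ we attach the configuration $(\alpha_1,\dots,\alpha_n,\infty)$. Its field $L_0\subset L$ is generated by the ratios $(\alpha_i-\alpha_j)/(\alpha_k-\alpha_l)$.

The configuration determines the numbers $y_i=\alpha_i-\Tr(\alpha)/n$ up to a common factor, and $D$ determines this factor up to an $n(n-1)$-th root of unity. Two algebraic integers that differ by a rational number are equivalent. Hence
\begin{equation}\label{recover}
\mbox{a configuration and a discriminant come from at most $n(n-1)$ classes.}
\end{equation}
We call $\alpha$ {\it regular} if the ratios $y_i/y_1$ are the $n$-th roots of unity. Regular integers give at most $n!$ configurations.

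If $\sigma\in\Gal(L/L_0)$, then $\sigma$ multiplies all the differences $\alpha_i-\alpha_j$, and so all the $y_i$, by one number $\chi(\sigma)$. Since $\sigma$ fixes $D$, we have $\chi(\sigma)^{n(n-1)}=1$. Since $\sigma$ permutes the $y_i$, the set $\{y_1,\dots,y_n\}$ is stable under multiplication by $\chi(\sigma)$.

For a prime $p$, let $v$ be a valuation of $L$ with $v(p)=1$, and put
\[
\mu_p(\alpha)=\min_{i\neq j}v(\alpha_i-\alpha_j).
\]
This does not depend on the choice of $v$.

\begin{lemma}\label{local}
\begin{itemize}
\item[{\rm(a)}] A prime $p$ is bad for the configuration of $\alpha$ if and only if it ramifies in $L_0$ or $v(D)>n(n-1)\mu_p(\alpha)$. In particular, every bad prime divides $D$.
\item[{\rm(b)}] If $\alpha$ is primitive and $p\nmid n$, then $0\leq\mu_p(\alpha)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The cross-ratios are all units above $p$ exactly when the differences $\alpha_i-\alpha_j$ all have the same valuation. This gives (a).

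For (b), choose $c\in\Z$ with $nc\equiv\Tr(\alpha)\pmod p$. If $\mu_p(\alpha)\geq1$, then $n(\alpha_1-c)\equiv\sum_j(\alpha_1-\alpha_j)\equiv0\pmod p$. So $(\alpha-c)/p$ is an algebraic integer, and $\alpha$ is not primitive.
\end{proof}

\subsection{Proofs of Theorems~\ref{main1} and~\ref{main2}}

By Proposition~\ref{config} and (\ref{recover}), a collection of integers of degree $n$ and discriminant $D$ falls into boundedly many classes as soon as its non-regular members give only boundedly many sets of bad primes. We verify this in each case.

\begin{proof}[Proof of Theorem~\ref{main2}]
Fix $K$, and with it $L$. The number of possibilities for the subfield $L_0$ and the function $\chi$ is bounded in terms of $n$. Let $\alpha$ and $\beta$ be primitive integers of $K$ of discriminant $D$ with the same $L_0$ and $\chi$. Every quotient $(\beta_i-\beta_j)/(\alpha_k-\alpha_l)$ is fixed by $\Gal(L/L_0)$, and so lies in $L_0$.

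If $p\nmid n$ is unramified in $L_0$, it follows that $\mu_p(\alpha)-\mu_p(\beta)$ is an integer. By Lemma~\ref{local}(b) it is zero. By Lemma~\ref{local}(a), the configurations of $\alpha$ and $\beta$ have the same bad primes, except possibly for divisors of $n$. This proves the first assertion.

Now let $K$ vary over the fields with no proper subfield other than $\Q$. Suppose that $\Gal(L/L_0)$ contains some $\sigma\neq1$, and let $k\geq2$ be the order of $\chi(\sigma)$. The numbers $y_i^k$ are not all distinct, so $y_1^k$ generates a proper subfield and is rational. The $y_i$ then form one coset of the group of $k$-th roots of unity, and $\alpha$ is regular.

We may thus assume that $L_0=L$. Let $p\mid D$ and $p\nmid n$. If $p$ ramifies in $L$, it is bad. If not, then $\mu_p(\alpha)$ is an integer, hence zero, and again $p$ is bad. Apart from divisors of $n$, the bad primes are therefore exactly the prime divisors of $D$. This proves the second assertion.
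\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\OO_K=\Z[\alpha]$, and suppose that a prime $p\mid D$ is not bad. Then $\mu_p(\alpha)>0$ by Lemma~\ref{local}(a), so the minimal polynomial of $\alpha$ is the $n$-th power of a linear polynomial modulo $p$. As $\Z[\alpha]$ is maximal, $p$ is totally ramified in $K$. An inertia group at $p$ therefore permutes the $y_i$ transitively.

This inertia group lies in $\Gal(L/L_0)$, since $p$ is unramified in $L_0$. So multiplication by each ratio $y_i/y_1$ preserves $\{y_1,\dots,y_n\}$. These $n$ ratios thus form a group, and $\alpha$ is regular. For every non-regular $\alpha$, then, the bad primes are exactly the prime divisors of $D$. This proves the first assertion.

Next let $K$ be an $S_n$-field with $n\geq5$, and let $\OO_K\cong\OO_F$. Consider the configuration of the $n$ roots of $F$. Its field $L_0$ is a normal subfield of the Galois closure $L$ of $K$. The group $\Gal(L/L_0)$ permutes the roots and preserves their cross-ratios, so it acts on them as a finite subgroup of $\PGL_2(\Qb)$. Point stabilizers in such a subgroup are cyclic, and $A_{n-1}$ is not. Hence the normal subgroup $\Gal(L/L_0)$ of $S_n$ is trivial, and $L_0=L$.

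Every prime dividing $D$ ramifies in $L$, and so is bad. At any other prime, $L$ is unramified and the roots of $F$ have distinct reductions, because $\Disc(F)=D$. Proposition~\ref{config} now leaves boundedly many configurations, hence boundedly many fields $L$ and $K$.
\end{proof}

\subsection{The need for primitivity}

\begin{proposition}\label{needed}
Every cubic or quartic field contains arbitrarily many inequivalent integers with the same nonzero discriminant.
\end{proposition}

\begin{proof}
Let $K=\Q(\theta)$, and let $f$ be the monic minimal polynomial of $\theta$. For $x\in\Q$ and $y\in\Q^\times$, the element $y/(x-\theta)$ has discriminant $\Disc(f)\,(y^n/f(x)^2)^{n-1}$. This is constant along the genus one curve $X_c$ given by $y^3=cf(x)^2$ if $n=3$, and by $y^2=cf(x)$ if $n=4$.

For $x_0\in\Q$, choose $c$ so that $z=(x_0,1)$ lies on $X_c$. If $X_c(\Q)$ is finite, then by Mazur's theorem~\cite{M} the divisor class $(\deg x)[z]-x^*[\infty]$ has order at most $12$. Over $\Qb$, the curves $X_c$ are all isomorphic as covers of the $x$-line, so this happens for only finitely many $x_0$. Thus some $X_c(\Q)$ is infinite.

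Take any finite number of its points with distinct $x$-coordinates, and multiply the corresponding elements by a common denominator. The resulting integers have equal discriminants. They are inequivalent, since $1$, $1/(x-\theta)$, and $1/(x'-\theta)$ are linearly independent over $\Q$ when $x\neq x'$.
\end{proof}

\section{Uniformity in the rank}

This section makes no use of (V).

\subsection{A lemma on values of binary forms}

\begin{lemma}\label{ramsey}
For all positive integers $d$ and $t$ there is an integer $R(d,t)$ with the following property. Let $H_1,\dots,H_R$ be nonzero binary forms over $\Qb$ of one degree $e$, where $1\leq e\leq d$ and $R\geq R(d,t)$. Let $v_j,w_j\in\Qb^2$ be nonzero vectors, with $v_1,\dots,v_R$ pairwise non-proportional. Suppose that, for each $j$, the numbers
\[
\epsilon_{lj}=H_l(w_j)/H_l(v_j)\qquad(l<j)
\]
are defined and lie in a single coset of a subgroup $\Gamma_j\subset\Qb^\times$ of rank at most $d^2$. Then there is a subsequence of $t$ indices along which $\epsilon_{lj}$ does not depend on $l$.
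\end{lemma}

\begin{proof}
It is enough to show that, once $R$ is large in terms of $d$, there is at least one triple $l<l'<j$ with $\epsilon_{lj}=\epsilon_{l'j}$. Indeed, the hypotheses pass to subsequences, so we may then color the triples according to whether this equality holds and apply Ramsey's theorem.

After rescaling the $w_j$, we may assume that $\epsilon_{lj}\in\Gamma_j$. Let $J$ consist of the last $e+e2^e+1$ indices, and call the other indices {\it early}. Let $I\subset J$ have $e+1$ elements, and let $l$ be early. The $e+1$ linear functionals $H\mapsto H(w_j)-\epsilon_{lj}H(v_j)$, for $j\in I$, all vanish on $H_l$. Their determinant on the space of forms of degree $e$ is therefore zero. Expanding it gives
\begin{equation}\label{multilinear}
\sum_{T\subset I}a_T\prod_{j\in T}\epsilon_{lj}=0,
\end{equation}
where the $a_T$ do not depend on $l$. Moreover $a_I\neq0$, as it is a Vandermonde determinant up to sign.

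Discard the terms with $a_T=0$, and take a minimal vanishing subsum of (\ref{multilinear}) containing the term $T=I$. Divide by that term and apply Theorem~\ref{ess} to the image of $\prod_{j\in I}\Gamma_j$. We find a nonempty set $U\subset I$ such that $\prod_{j\in U}\epsilon_{lj}$ lies in a set that is independent of $l$ and has size bounded in terms of $d$. If $R$ is large, there is thus a set $\Lambda$ of $e+2$ early indices that give, for every $I$, the same $U$ and the same product.

Fix $l_0\in\Lambda$, and for $j\in J$ put
\[
\eta_j=(\epsilon_{lj}/\epsilon_{l_0j})_{l\in\Lambda}\in(\Qb^\times)^\Lambda.
\]
Every set of $e+1$ indices in $J$ has a nonempty subset over which the product of the $\eta_j$ is $1$. Let $I_0\subset J$ be maximal among the sets having no such subset. Then $|I_0|\leq e$, and for each $j\in J\setminus I_0$ the element $\eta_j^{-1}$ is a product over a subset of $I_0$. So these $\eta_j$ take at most $2^e$ values, and some value $(\eta^{(l)})_{l\in\Lambda}$ is taken for $e+1$ indices $j$.

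The forms $H_l$ with $l\in\Lambda$ are linearly dependent. Choose a relation $\sum c_lH_l=0$ of minimal support. Evaluating it at $w_j$ for the $e+1$ indices just found gives $\sum c_l\eta^{(l)}H_l(v_j)=0$. Hence $\sum c_l\eta^{(l)}H_l=0$. By minimality, $\eta^{(l)}$ is constant on the support, which has at least two elements. This gives the required triple.
\end{proof}

\subsection{Chains}

The next definition records what happens when an embedding, already fixed on some factors, can be continued to the next factor in two ways.

\begin{definition}\label{chain}
A {\it chain} is a finite sequence of pairs $(F_j,\theta_j)$ as follows. The $F_j$ are pairwise non-proportional primitive irreducible integral forms of degree at most $d$. Each $\theta_j:V(F_j)\to\PP^1_\Z$ is a morphism different from the inclusion. Fix a root $z_j$ of $F_j$, and let $v_j$ and $w_j$ be unimodular vectors for $z_j$ and $\theta_j(z_j)$. We require that
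\begin{itemize}
\item[(i)] $\theta_j$ agree with the inclusion on the scheme $V(F_j)\cap V(F_1\cdots F_{j-1})$;
\item[(ii)] $F_l(w_j)/F_l(v_j)$ be a unit for all $l<j$.
\end{itemize}
\end{definition}

Any subsequence of a chain is again a chain.

\begin{proposition}\label{short}
The length of a chain is bounded in terms of $d$.
\end{proposition}

\begin{proof}
Suppose that there are arbitrarily long chains. We shall pass to subsequences several times, and their lengths will remain arbitrarily large.

\medskip\noindent
{\it Step 1: a common rational function.}
We may assume that all the $F_j$ have the same degree $m$. For fixed $j$, the quotient of any two of the units in (ii) lies in $\Q(z_j)$. By Lemma~\ref{ramsey}, we may therefore assume that
\begin{equation}\label{samepoint}
\mbox{$F_l(w_j)/F_l(v_j)$ is the same for all $l<j$.}
\end{equation}

For $j\geq2$, let $E_j=\Q(F_2/F_1,\dots,F_j/F_1)$. These are increasing subfields of $\Q(\PP^1)$ of index at most $m$. So there is an arbitrarily long interval $s\leq j\leq s'$ on which $E_j$ is a fixed field $E$. We discard the indices beyond $s'$.

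By L\"uroth's theorem, $E=\Q(\psi)$, where $\psi=P/Q$ for coprime forms $P,Q$ of some degree $k$. Choose $P,Q$ to be a $\Z$-basis of the integral forms in their $\Q$-span, so that they are linearly independent modulo every prime. Writing each $F_l/F_{l'}$ in lowest terms as a function of $\psi$, we see that
\[
F_l=H_l(P,Q)\qquad(l\leq s')
\]
for rational forms $H_l$ of degree $e=m/k$. The $H_l$ are irreducible and pairwise non-proportional. Whenever $(a,b)$ is unimodular, the form $bP-aQ$ has unit content. Gauss's lemma therefore shows that each $H_l$ is integral and primitive.

The point $c_j=\psi(z_j)$ is a root of $H_j$, so the $c_j$ are distinct. Since $E_s=E$, the morphism $(H_1:\cdots:H_s)$ maps $\PP^1$ birationally onto a curve of degree $e$. By the genus formula for a general plane projection, at most $e^2$ points of $\PP^1$ share their image with another point. For $j>s$, (\ref{samepoint}) says that $c_j$ and $\psi(\theta_j(z_j))$ have the same image. After discarding the indices $j\leq s$ and at most $e^2$ others, we thus have
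\begin{equation}\label{samefiber}
\psi(\theta_j(z_j))=c_j\qquad\mbox{for all $j$.}
\end{equation}

\medskip\noindent
{\it Step 2: the resultants of the $H_j$ are small.}
Fix $j$, and put $K=\Q(z_j)$ and $K_0=\Q(c_j)$. These fields have degrees $m$ and $e$, so $[K:K_0]=k$. Let $A$ be the local ring of $K_0$ at any finite prime. Write $c_j=(a:b)$, where $a,b\in A$ and one of them is a unit, and put
\[
W=V(bP-aQ)\subset\PP^1_A,\qquad M=\prod_{l<j}H_l(a,b)\in A\setminus\{0\}.
\]
The form $bP-aQ$ has unit content, so $W$ is finite and flat of degree $k$ over $A$. Its generic fiber contains the point $z_j$, which has degree $k$ over $K_0$. Hence $W=\Spec A'$ for an $A$-order $A'$ in $K$.

The projection $W\to\PP^1_\Z$ factors through a dominant morphism $\pi:W\to V(F_j)$. The composite $\theta_j\pi$ defines an $A$-morphism $W\to\PP^1_A$. By (\ref{samefiber}) it sends the generic point into $W$, and so it factors through $W$. We obtain an $A$-algebra endomorphism $\sigma$ of $A'$. It extends to a $K_0$-automorphism of $K$, whose order divides $k$. It is not the identity, because $\theta_j$ is not the inclusion.

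On $W$ we have $(P,Q)=(aT,bT)$ for a section $T$ of $\OO(k)$. Thus $F_1\cdots F_{j-1}=MT^{e(j-1)}$ on $W$, and $\pi$ maps $\Spec(A'/MA')$ into $V(F_j)\cap V(F_1\cdots F_{j-1})$. By (i), the morphisms $\theta_j\pi$ and $\pi$ agree on $\Spec(A'/MA')$. As $W$ is a closed subscheme of $\PP^1_A$, this means that
\[
\sigma(y)\equiv y\pmod{MA'}\qquad\mbox{for all $y\in A'$.}
\]

So $(\sigma-1)/M$ is an endomorphism of the $A$-lattice $A'$, and its eigenvalues are integral over $A$. One of them is $(\zeta-1)/M$ for a $k$-th root of unity $\zeta\neq1$. Since $\zeta-1$ divides $k$, we conclude that $M$ divides $k$ in $A$. This holds at every prime of $K_0$. Taking norms gives
\begin{equation}\label{resultants}
\prod_{l<j}|\Res(H_l,H_j)|\leq k^e\leq2^d.
\end{equation}

\medskip\noindent
{\it Step 3: the contradiction.}
By (\ref{resultants}), each index $j$ has at most $d$ predecessors $l$ with $\Res(H_l,H_j)\neq\pm1$. Keep the last index, delete these predecessors, and repeat with the indices that remain. We obtain an arbitrarily long sequence of forms $H_j$ whose pairwise resultants are all $\pm1$.

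Let $u_j$ be a unimodular vector for $c_j$. Then $H_l(u_j)$ is a unit whenever $l\neq j$. Remove the last index, and denote its point and vector by $c_*$ and $u_*$. For fixed $j$, the numbers $H_l(u_*)/H_l(u_j)$ with $l<j$ are units. Their quotients lie in $\Q(c_j,c_*)$, which has degree at most $d^2$.

Lemma~\ref{ramsey} now gives $d+3$ indices, which we renumber $1,\dots,d+3$, such that $H_1/H_2$ takes the same value at each of $c_3,\dots,c_{d+3}$ as it does at $c_*$. But $H_1/H_2$ is a nonconstant rational function of degree at most $d$, and cannot take one value $d+1$ times.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{main3}}

The ring $\Z$ has one monogenization. By \S\ref{secemb}, it therefore suffices to bound, in terms of $d$, the number of classes of embeddings of an order $\OO$ of rank at least $3$ in $K_1\times\cdots\times K_r$, where $[K_j:\Q]\leq d$ for all $j$. Let $B$ be as in Lemma~\ref{cross}, and let $R$ be the bound of Proposition~\ref{short}.

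Let $j_0$ be the least index for which $K_1\times\cdots\times K_{j_0}$ has degree at least $3$. That degree is at most $d+2$. By Lemma~\ref{cross}, the image of $\OO$ in this product has at most $B^{d-1}$ classes of embeddings. So it is enough to count the embeddings of $\OO$ with a given restriction to the first $j_0$ factors.

These embeddings are the leaves of a rooted tree, whose vertices at level $j\geq j_0$ are their restrictions to the first $j$ factors. The restriction to the next factor is determined by the image of one geometric point. That image is determined by its cross-ratio with three points already placed. Thus every vertex has at most $B$ children.

Let $\iota$ be a leaf, and use it to identify $\Spec\OO$ with $V(F_1\cdots F_r)$. Suppose that the vertex at level $j-1$ on the path to $\iota$ has more than one child. Then some embedding $\iota'$ agrees with $\iota$ on the first $j-1$ factors but not on the $j$-th. Let $\theta_j$ be the restriction of $\iota'$ to $V(F_j)$.

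Since $V(F_1\cdots F_{j-1})$ is flat over $\Z$, the two embeddings agree on this entire scheme. This is condition (i) of Definition~\ref{chain}. For $l<j$, Gauss's lemma shows that $F_l(v)$ is a unit times $\prod_a\det(v_a,v)$, where the $v_a$ are unimodular vectors for the roots of $F_l$. These roots are the same for $\iota$ and $\iota'$, so condition (ii) follows from (\ref{intrinsic}).

The pairs $(F_j,\theta_j)$ obtained in this way therefore form a chain. Hence every path from the root to a leaf passes through at most $R$ vertices with more than one child, and the tree has at most $B^R$ leaves. The order $\OO$ thus has at most $B^{d-1+R}$ classes of embeddings, which proves Theorem~\ref{main3}. \qed

\begin{thebibliography}{99}

\bibitem{Ab} D.~Abramovich, Uniformity of stably integral points on elliptic curves, {\it Invent.\ Math.} {\bf 127} (1997), 307--317.

\bibitem{Ak} S.~Akhtari, Quartic index form equations and monogenizations of quartic orders, arXiv:2203.10235.

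\bibitem{ABS} L.~Alp\"oge, M.~Bhargava, and A.~Shnidman, A positive proportion of cubic fields are not monogenic yet have no local obstruction to being so, arXiv:2011.01186.

\bibitem{BP} O.~Ben-Porath, Enumerative Galois theory via uniform Bombieri--Lang, arXiv:2612.46628.

\bibitem{BEG} A.~B\'erczes, J.-H.~Evertse, and K.~Gy\H{o}ry, On the number of equivalence classes of binary forms of given degree and given discriminant, {\it Acta Arith.} {\bf 113} (2004), 363--399.

\bibitem{Bh} M.~Bhargava, On the number of monogenizations of a quartic order (with an appendix by S.~Akhtari), {\it Publ.\ Math.\ Debrecen} {\bf 100} (2022), 513--531.

\bibitem{BM} B.~J.~Birch and J.~R.~Merriman, Finiteness theorems for binary forms with given discriminant, {\it Proc.\ London Math.\ Soc.} (3) {\bf 24} (1972), 385--394.

\bibitem{CHM} L.~Caporaso, J.~Harris, and B.~Mazur, Uniformity of rational points, {\it J.\ Amer.\ Math.\ Soc.} {\bf 10} (1997), 1--35.

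\bibitem{Ch} G.~V.~Chudnovsky, The number of solutions of Thue equations of large discriminant, arXiv:2612.21151.

\bibitem{Blow} {\it A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652, Introduction.

\bibitem{E} J.-H.~Evertse, A survey on monogenic orders, {\it Publ.\ Math.\ Debrecen} {\bf 79} (2011), 411--422.

\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, On unit equations and decomposable form equations, {\it J.\ reine angew.\ Math.} {\bf 358} (1985), 6--19.

\bibitem{EG2} J.-H.~Evertse and K.~Gy\H{o}ry, {\it Discriminant Equations in Diophantine Number Theory}, Cambridge University Press, 2016.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei, and W.~M.~Schmidt, Linear equations in variables which lie in a multiplicative group, {\it Ann.\ of Math.} {\bf 155} (2002), 807--836.

\bibitem{G1} K.~Gy\H{o}ry, Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e, {\it Acta Arith.} {\bf 23} (1973), 419--426.

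\bibitem{G3} K.~Gy\H{o}ry, Sur les polyn\^omes \`a coefficients entiers et de discriminant donn\'e III, {\it Publ.\ Math.\ Debrecen} {\bf 23} (1976), 141--165.

\bibitem{HB} D.~R.~Heath-Brown, The divisor function at consecutive integers, {\it Mathematika} {\bf 31} (1984), 141--149.

\bibitem{M} B.~Mazur, Modular curves and the Eisenstein ideal, {\it Publ.\ Math.\ IH\'ES} {\bf 47} (1977), 33--186.

\bibitem{St} C.~L.~Stewart, On the number of solutions of polynomial congruences and Thue equations, {\it J.\ Amer.\ Math.\ Soc.} {\bf 4} (1991), 793--835.

\bibitem{V} P.~Vojta, A more general $abc$ conjecture, {\it Internat.\ Math.\ Res.\ Notices} {\bf 1998}, no.~21, 1103--1116.

\bibitem{W} M.~M.~Wood, Rings and ideals parametrized by binary $n$-ic forms, {\it J.\ London Math.\ Soc.} {\bf 83} (2011), 208--231.

\end{thebibliography}
\end{document}
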